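# The reflection ordering realizes every well-founded poset, from one weakly compact cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stationary $S,T\subseteq\kappa$, let $S<T$ mean that $S$ reflects at all but nonstationarily many points of $T$. Witzany showed that if $V=L[\vec U]$ and $\kappa$ has Mitchell order $\kappa^{++}$, then every well-founded poset of cardinality at most $\kappa^+$ is realized by this ordering in some generic extension. We prove that it is enough for $\kappa$ to be weakly compact, and that the poset may have any cardinality. The hypothesis is optimal: if a poset with two comparable elements is realized at $\kappa$, then $\kappa$ is weakly compact in $L$.

## 1. Introduction

Let $\kappa$ be a regular uncountable cardinal. The *trace* $\operatorname{Tr}(S)$ of $S\subseteq\kappa$ consists of those $\alpha<\kappa$ of uncountable cofinality for which $S\cap\alpha$ is stationary in $\alpha$. For stationary sets, $S<T$ means that $T\setminus\operatorname{Tr}(S)$ is nonstationary. Jech [J84] showed that this *reflection ordering* is well-founded.

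Write $\operatorname{Reg}(\kappa)$ for the set of regular cardinals below $\kappa$ and $\operatorname{Sing}(\kappa)$ for its complement in $\kappa$. Let $o(S)$ be the rank of $S$ among the stationary subsets of $\operatorname{Reg}(\kappa)$, and let $o(\kappa)=\sup_S(o(S)+1)$. *Full Reflection holds at $\kappa$* if, for every stationary $T\subseteq\operatorname{Reg}(\kappa)$, we have $S<T$ for all stationary $S\subseteq\operatorname{Sing}(\kappa)$ and for all stationary $S\subseteq\operatorname{Reg}(\kappa)$ with $o(S)<o(T)$.

Following Witzany [W95], a well-founded poset $P$ is *realized at $\kappa$* if there is a maximal antichain $\langle X_p:p\in P\rangle$ of stationary subsets of $\operatorname{Reg}(\kappa)$, modulo the nonstationary ideal, such that
$$S<T\iff p<_Pq\qquad\text{for all stationary }S\subseteq X_p,\ T\subseteq X_q .$$
Necessarily $|P|\le 2^\kappa$. We say that $P$ is *strongly realized* if the maximal antichain satisfies the following for all $S\subseteq\kappa$ and $q\in P$.

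- **(R1)** If $S\cap\operatorname{Sing}(\kappa)$ is stationary, or $S\cap X_p$ is stationary for some $p<_Pq$, then $X_q\setminus\operatorname{Tr}(S)$ is nonstationary.
- **(R2)** Otherwise $X_q\cap\operatorname{Tr}(S)$ is nonstationary.

A strongly realized poset is realized. We call $P$ *discrete* if no two of its elements are comparable.

Jech and Shelah [JS93] realized well-orderings of length at most $\kappa^+$ using indescribable cardinals. Jech and Witzany [JW94] realized longer ones using coherent sequences of measures, and Gitik and Witzany [GW96] obtained Full Reflection at a measurable cardinal from one measure. For general posets, [W95] proves that if $V=L[\vec U]$ and $o^{\vec U}(\kappa)=\kappa^{++}$, then every well-founded poset of size at most $\kappa^+$ is realized in an extension preserving cofinalities and GCH. We reduce this hypothesis to weak compactness and remove the bound on $|P|$.

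The measures are replaced by a diamond-like principle. Let $\kappa$ be inaccessible and let $I$ be the set of inaccessibles below $\kappa$. A forcing $R$ is *essentially $<\kappa$-closed* if for every $\gamma<\kappa$ it has a dense subset in which every descending sequence of length $\le\gamma$ has a lower bound. A *name over $R$* is a set $\dot T\subseteq\kappa\times R$ of size at most $\kappa$. Its value under $h\subseteq R$ is
$$\dot T[h]=\{\alpha:\exists t\in h\ (\alpha,t)\in\dot T\}.$$
For $\kappa^+$-c.c. forcings, such names describe all subsets of $\kappa$ in the extension.

**Definition.** A sequence $\langle d_\lambda:\lambda\in I\rangle$ is a *guessing sequence* if the following holds. Let $R$ be an essentially $<\kappa$-closed forcing whose underlying set is a subset of $\kappa$. Let $r\in R$, let $\dot a$ be a name, and for $\xi<\kappa$ let $O_\xi\subseteq R$ be dense and $\dot T_\xi$ be a name forced to be stationary. Then for stationarily many $\lambda\in I$ there is a filter $h$ on $R\cap\lambda$ such that:

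- **(G1)** $r\in h$, and $h$ meets $O_\xi$ for all $\xi<\lambda$;
- **(G2)** $\dot a[h]\cap\lambda=d_\lambda$;
- **(G3)** $\dot T_\xi[h]\cap\lambda$ is stationary in $\lambda$ for all $\xi<\lambda$.

If (G3) is omitted, we speak of a *weak guessing sequence*.

Section 2 proves the following.

**Theorem 1.** *Let $\kappa$ be an inaccessible cardinal with a guessing sequence, let $P$ be a well-founded poset, and put $\theta=(|P|+2)^\kappa$. There is an essentially $<\kappa$-closed, $\kappa^+$-c.c. forcing of size at most $\theta$ which forces that $P$ is strongly realized at $\kappa$ and $2^\kappa=\theta$. If $P$ is discrete, a weak guessing sequence gives the same conclusion with "realized" in place of "strongly realized".*

Section 3 shows how to obtain guessing sequences.

**Theorem 2.** *If $\kappa$ is weakly compact (respectively Mahlo), there is a $\kappa$-c.c. forcing of size $\kappa$ which keeps $\kappa$ inaccessible and adds a guessing sequence (respectively a weak one). Under GCH it preserves cofinalities and GCH.*

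Together these give the main result.

**Corollary.** *Let $\kappa$ be weakly compact and let $P$ be a well-founded poset of any cardinality. There is a generic extension, preserving cofinalities $\ge\kappa$, in which $\kappa$ is inaccessible, $P$ is strongly realized at $\kappa$, and $2^\kappa=((|P|+2)^\kappa)^V$. If GCH holds in $V$, all cofinalities are preserved. If moreover $|P|\le\kappa^+$, then GCH is preserved.*

This value of $2^\kappa$ is the least one compatible with $|P|\le2^\kappa$. Section 4 shows that the large cardinal hypothesis is also the least possible, and realizes all posets in one model.

**Theorem 3.** *If a poset which is not discrete is realized at $\kappa$, then $\kappa$ is weakly compact in $L$. If $V=L$ and $P$ is a nonempty well-founded poset, then $P$ is realized at $\kappa$ in some generic extension if and only if either $\kappa$ is weakly compact, or $\kappa$ is Mahlo and $P$ is discrete.*

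**Theorem 4.** *Assume GCH and a proper class of weakly compact cardinals. In a class generic extension preserving cofinalities and GCH, every well-founded poset is strongly realized at a proper class of cardinals. Conversely, if every well-founded poset is realized at some cardinal, then $L$ has a proper class of weakly compact cardinals.*

Taking $P$ to be an ordinal, we get Full Reflection at $\kappa$ with any prescribed $o(\kappa)\ge1$ from a weakly compact cardinal (Proposition 4.2). This should be compared with [JS93, Theorem A], which derives $\Pi^1_n$-indescribability in $L$ from Full Reflection and $o(\kappa)=n$. That proof is an induction on $\kappa$ and uses Full Reflection at smaller cardinals as well. Our result shows that this use is essential: with the axiom assumed at $\kappa$ alone, the implication can fail for $n\ge2$.

The plan of attaching a filter to each element of $P$, and shooting clubs through the sets that lie in all the filters, comes from [JS93], [JW94] and [W95]. So does the use of master conditions and of copies of subiterations. Lottery sums are taken from Hamkins [H00], and guessing sequences are related to the reflecting diamonds of [FMR20]. The new point is that a cardinal $\lambda\in X_q$ need not carry a full copy of the construction for the predecessors of $q$. A piece of size $\lambda$ suffices, and the property required of that piece is $\Pi^1_1$ whatever the rank of $q$.

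## 2. The forcing construction

Fix an inaccessible $\kappa$, a guessing sequence $\langle d_\lambda:\lambda\in I\rangle$, and a well-founded poset $P$ whose elements are ordinals. Both $\operatorname{Reg}(\kappa)\setminus I$ and the difference between $\operatorname{Sing}(\kappa)$ and $\kappa\setminus I$ are nonstationary.

We first build an iteration that destroys the stationarity of every subset of $I$. We then discard coordinates by recursion on $P$.

### A universal iteration

A *precondition* is a function of cardinality $<\kappa$ whose values are nonempty closed bounded subsets of $\kappa$. Put $r\le t$ if $\operatorname{dom}r\supseteq\operatorname{dom}t$ and $r(i)$ end-extends $t(i)$ for all $i\in\operatorname{dom}t$.

Preconditions $r,t$ *conflict* if, for some $i$ in both domains, neither of $r(i),t(i)$ end-extends the other. Conflict passes to extensions. If $r,t$ do not conflict, their coordinatewise union $r\vee t$ is their greatest lower bound. For a set $\dot T$ of pairs, $r$ *excludes $\alpha$ from $\dot T$* if $r$ conflicts with every $t$ such that $(\alpha,t)\in\dot T$.

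We define increasing sets $K_\beta$ ($\beta\le\kappa^+$) of *coordinates*, with a set $\dot S_i$ attached to each coordinate $i$. Start with $K_0=P$ and $\dot S_p=\emptyset$, and take unions at limits. For $D\subseteq K_\beta$, let $Q(D)$ be the set of preconditions $r$ with domain contained in $D$ such that
$$r\text{ excludes }\alpha\text{ from }\dot S_i\quad\text{whenever }i\in\operatorname{dom}r\text{ and }\alpha\in r(i).\tag{2.1}$$
Put
$$K_{\beta+1}=P\cup\{(\dot S,\xi):\dot S\subseteq I\times Q(K_\beta),\ |\dot S|\le\kappa,\ \xi<\kappa\},\qquad \dot S_{(\dot S,\xi)}=\dot S .$$
Let $K=K_{\kappa^+}$, and call the elements of $Q(K)$ *conditions*. Then $(\dot S,\xi)\in K$ for every name $\dot S\subseteq I\times Q(K)$ and every $\xi<\kappa$. By induction, $K$ and $Q(K)$ have size at most $\theta$.

Let $s_i$ be the union of the domains of the conditions occurring in $\dot S_i$, so $|s_i|\le\kappa$. A set $D\subseteq K$ is *hereditary* if $s_i\subseteq D$ for all $i\in D$. Unions and intersections of hereditary sets are hereditary.

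**Lemma 2.1.** *Let $D\subseteq E$ be hereditary and let $H$ be $Q(D)$-generic.*

(a) *Two elements of $Q(D)$ are compatible iff they do not conflict. Hence a condition forces $\alpha\notin\dot T$ iff it excludes $\alpha$ from $\dot T$.*

(b) *$Q(D)$ is a complete suborder of $Q(E)$, with projection $r\mapsto r{\restriction}D$.*

(c) *$Q(D)$ is essentially $<\kappa$-closed and $\kappa^+$-c.c.*

(d) *For $i\in D$, the set $C_i=\bigcup\{r(i):r\in H,\ i\in\operatorname{dom}r\}$ is a club disjoint from $\dot S_i[H]$.*

(e) *Stationary subsets of $\kappa\setminus I$ in $V[H]$ remain stationary after forcing with $Q(E)/H$.*

*Proof.* Requirement (2.1) is vacuous for $\alpha\notin I$. So a precondition $u$ is a condition provided that, whenever $\alpha\in u(i)\cap I$, there is a condition $t\ge u$ with $\alpha\in t(i)$. In particular $r\vee t$ is a condition when $r,t$ are nonconflicting conditions, which gives (a). Also, any coordinate of a condition can be extended, or a new one started, by a large successor ordinal. This gives (d).

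For $i\in D$, the conflicts demanded by (2.1) occur in $s_i\subseteq D$. Thus $r{\restriction}D\in Q(D)$ for $r\in Q(E)$. No extension of $r{\restriction}D$ in $Q(D)$ conflicts with $r$, so (b) follows.

For (c), let $Q^\gamma(D)$ be the dense set of $r\in Q(D)$ with $\max r(i)>\gamma$ for all $i\in\operatorname{dom}r$. Given a descending sequence of length $\le\gamma$ in this set, take the closure of the union at each coordinate. A point $\delta$ added by the closure satisfies $\operatorname{cf}\delta\le\gamma<\delta$, so $\delta\notin I$. The result is therefore a condition, and it is the greatest lower bound of the sequence. The chain condition follows from (a), $\kappa^{<\kappa}=\kappa$ and the $\Delta$-system lemma.

For (e), work in $V[H]$ and let $R=\{r\in Q(E):r{\restriction}D\in H\}$. The set $R\cap Q^\gamma(E)$ is dense in $R$. A descending sequence of length $\le\gamma$ in it lies in $V$; let $r$ be its greatest lower bound. A condition conflicting with $r{\restriction}D$ conflicts with the restriction to $D$ of some term of the sequence. Hence no member of $H$ conflicts with $r{\restriction}D$, and so $r\in R$. Thus $R$ is essentially $<\kappa$-closed.

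Now let $T\subseteq\kappa\setminus I$ be stationary, and let $r\in R$ force that $\dot C$ is a club. Take a continuous chain $\langle M_\alpha:\alpha<\kappa\rangle$ of elementary submodels of a large $H_\chi$, each of size $<\kappa$, containing $R,r,\dot C$, and with $\mathcal P(M_\alpha)\subseteq M_{\alpha+1}$. Choose a strong limit cardinal $\delta\in T$ with $M_\delta\cap\kappa=\delta$. Then $\gamma=\operatorname{cf}\delta<\delta$. The model $M_\delta$ is closed under sequences of length $<\gamma$, and it contains a dense set $O$ witnessing essential closure for $\gamma$. We can therefore build a descending $\gamma$-sequence in $O\cap M_\delta$, below $r$, which forces cofinally many ordinals below $\delta$ into $\dot C$. A lower bound forces $\delta\in\dot C\cap T$. ∎

By (b), whether a condition forces an absolute statement, such as "$\alpha\in\dot T$" or "$\dot C$ is a club", does not depend on which $Q(D)$ is used. For statements about stationarity we write $\Vdash_D$.

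Let $\chi$ be the least regular cardinal such that $H_\chi$ contains $K$, $P$ and $\mathcal P(\kappa\times Q(K))$. A *model* is an $N\prec H_\chi$ of size $<\kappa$ with $\kappa,P,K\in N$ and $\lambda_N:=N\cap\kappa\in I$. If $D\in N$ is hereditary, a filter $h$ on $Q(D)\cap N$ is *$N$-generic* if it meets every dense subset of $Q(D)$ that belongs to $N$. For such $h$ put
$$m_h(i)=\bigcup\{t(i):t\in h,\ i\in\operatorname{dom}t\}\cup\{\lambda_N\}\qquad(i\in D\cap N).$$
By genericity the union is a club in $\lambda_N$. So $m_h$ is a precondition extending every member of $h$. It need not be a condition.

**Lemma 2.2.** *Let $N,D,h$ be as above and let $\lambda=\lambda_N$.*

(a) *If $r\in Q(D)\cap N$ and $r\notin h$, then $m_h$ conflicts with $r$.*

(b) *Suppose $E\subseteq D$ is hereditary, $m_h{\restriction}E$ is a condition, and $\dot T\in N$ is a name over $Q(E)$. Then $m_h{\restriction}E$ forces $\dot T\cap\lambda=\dot T[h]\cap\lambda$.*

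(c) *Suppose $\dot C,\dot T\in N$ are names over $Q(D)$, and a member of $h$ forces that $\dot C$ is a club disjoint from $\dot T$. Then $\dot C[h]\cap\lambda$ is a club in $\lambda$ disjoint from $\dot T[h]$.*

*Proof.* For (a), use the dense set of conditions which extend $r$ or conflict with it.

Let $\dot T\in N$ be a name and let $\alpha<\lambda$. By genericity, some $v\in h$ either excludes $\alpha$ from $\dot T$ or extends some $t$ with $(\alpha,t)\in\dot T$. In the first case $\alpha\notin\dot T[h]$. In the second we may take $t\in N$, so $t\in h$ and $\alpha\in\dot T[h]$. This proves (b). It also shows that any decision about "$\alpha\in\dot T$" made by a member of $h$ agrees with $\dot T[h]$.

For (c), let $\alpha<\lambda$. Since $Q(D)$ adds no bounded subsets of $\kappa$, some member of $h$ decides the least $\beta\in\dot C$ above $\alpha$, and also decides $\dot C\cap\beta$. Here $\beta\in N$, so $\beta<\lambda$. Thus $\dot C[h]\cap(\beta+1)$ is closed and contains $\beta$. Disjointness holds because $h$ is a filter. ∎

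### Definition of the sets $D_q$

By recursion on $q\in P$ we define hereditary sets $D_q$ with $P\subseteq D_q\subseteq K$. For $A\subseteq P$ write
$$D_A=K\cap\bigcap_{p\in A}D_p,\qquad D_{<q}=D_{\{p\,:\,p<_Pq\}} .$$

**Definition.** A *$q$-pair* is a pair $(N,h)$, where $N$ is a model containing $q$ and $D_{<q}$, and $h$ is an $N$-generic filter on $Q(D_{<q})\cap N$ such that:

(i) $m_h(q)\cap\lambda_N=d_{\lambda_N}$;

(ii) if $\dot T\in N$ is a name over $Q(D_{<q})$, $r\in h$, and $r\Vdash_{D_{<q}}$ "$\dot T$ is stationary", then $\dot T[h]\cap\lambda_N$ is stationary in $\lambda_N$.

A property holds for *almost all* $q$-pairs if there is $x\in H_\chi$ such that it holds for every $q$-pair $(N,h)$ with $x\in N$.

Let $r\in Q(D_{<q})$. A name $\dot T$ over $Q(D_{<q})$ is *$q$-thin below $r$* if, for almost all $q$-pairs $(N,h)$ with $r\in h$, $m_h$ excludes $\lambda_N$ from $\dot T$. When $r=\emptyset$ we say simply *$q$-thin*.

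Let $D_q$ be the largest hereditary subset of $D_{<q}$ all of whose members $i$ have $\dot S_i$ $q$-thin. Thus
$$i\in D_q\iff i\in D_{<q},\ \ s_i\subseteq D_q,\ \text{ and }\dot S_i\text{ is }q\text{-thin}.\tag{2.2}$$
Clearly $P\subseteq D_q$. By induction on $q$, whether $(\dot S,\xi)\in D_q$ does not depend on $\xi$.

The forcing for Theorem 1 is
$$Q=Q(D_P).$$

**Lemma 2.3.** *For all $q\in P$, $r\in Q(D_{<q})$ and $x\in H_\chi$, there is a $q$-pair $(N,h)$ with $x\in N$ and $r\in h$.*

*Proof.* Put $D=D_{<q}$. Take $M\prec H_\chi$ of size $\kappa$, closed under sequences of length $<\kappa$, with $\kappa\subseteq M$ and $\kappa,P,K,q,D,r,x\in M$. Members of $M$ of size at most $\kappa$ are subsets of $M$. Hence $D\cap M$ is hereditary, and
$$R:=Q(D)\cap M=Q(D\cap M).$$
Moreover, every name over $Q(D)$ that lies in $M$ is a name over $R$.

Call $(t,\dot T)\in M$ *relevant* if $t\in R$, $\dot T$ is a name over $Q(D)$, and $t\Vdash_D$ "$\dot T$ is stationary". By Lemma 2.1(b), $t$ then forces the same in $R$. So $R$ forces that
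$$\dot T^t=\dot T\cup\{(\alpha,u):\alpha<\kappa,\ u\in R\text{ conflicts with }t\}$$
is stationary. Also $\dot T^t[h]=\dot T[h]$ for every filter $h$ containing $t$.

Fix a bijection $e:\kappa\to M$ and identify $R$ with $e^{-1}[R]$. Define:

- $O_\xi=e(\xi)\cap M$ if $e(\xi)$ is a dense subset of $Q(D)$, and $O_\xi=R$ otherwise;
- $\dot T_\xi=\dot T^t$ if $e(\xi)=(t,\dot T)$ is relevant, and $\dot T_\xi=\kappa\times R$ otherwise;
- $\dot a=\{(\alpha,t):t\in R,\ q\in\operatorname{dom}t,\ \alpha\in t(q)\}$.

Each $O_\xi$ is dense in $R$ by elementarity. For club many $\lambda$, the set $e[\lambda]$ is an elementary submodel of $M$ which contains the listed parameters and satisfies $e[\lambda]\cap\kappa=\lambda$. The guessing sequence provides such a $\lambda\in I$ and a filter $h$ satisfying (G1)–(G3). Then $(e[\lambda],h)$ is the required pair. ∎

**Lemma 2.4.** *For almost all $q$-pairs $(N,h)$, $m_h{\restriction}D_q$ is a condition.*

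*Proof.* For $i\in D_q$, let $x_i$ witness that $\dot S_i$ is $q$-thin. Suppose $\langle x_i:i\in D_q\rangle\in N$. Let $i\in D_q\cap N$ and $\alpha\in m_h(i)$.

If $\alpha<\lambda_N$, then $\alpha\in t(i)$ for some $t\in h$. This $t$, and hence $m_h$, excludes $\alpha$ from $\dot S_i$. If $\alpha=\lambda_N$, then $m_h$ excludes $\alpha$ from $\dot S_i$ because $x_i\in N$. All these conflicts occur in $s_i\subseteq D_q$, so (2.1) holds. ∎

Let $E\subseteq D_q$ be hereditary, $r\in Q(E)$, and $\dot T$ a name over $Q(E)$. By Lemma 2.4, $\dot T$ is $q$-thin below $r$ iff
$$m_h{\restriction}E\Vdash\lambda_N\notin\dot T\quad\text{for almost all $q$-pairs with }r\in h.\tag{2.3}$$
Consequently, if $r$ forces $\dot T\subseteq\dot T_0\cup\dot T_1$, where $\dot T_0,\dot T_1$ are names over $Q(E)$ that are $q$-thin below $r$, then $\dot T$ is $q$-thin below $r$. By Lemma 2.3, a name for $\kappa$ is not $q$-thin below any $r$.

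**Lemma 2.5.** *Let $A\subseteq P$ be downward closed, $r\in Q(D_A)$, and $\dot T$ a name over $Q(D_A)$. Then $r\Vdash_{D_A}$ "$\dot T\cap I$ is nonstationary" iff $\dot T$ is $p$-thin below $r$ for every $p\in A$.*

*Proof.* Suppose $r$ forces that $\dot C$ is a club disjoint from $\dot T\cap I$, where $\dot C$ is a name over $Q(D_A)$. Let $p\in A$. For almost all $p$-pairs with $r\in h$, $m_h{\restriction}D_A$ is a condition below $r$. By Lemma 2.2(b),(c), it forces that $\dot C$ is unbounded in $\lambda_N$. It therefore forces $\lambda_N\in\dot C$, and so $\lambda_N\notin\dot T$.

Conversely, suppose $\dot T$ is $p$-thin below $r$ for all $p\in A$. Put
$$\dot S=\{(\alpha,t\vee r):(\alpha,t)\in\dot T,\ \alpha\in I,\ t\text{ does not conflict with }r\}.$$
Then $r$ forces $\dot S=\dot T\cap I$.

We check that $\dot S$ is $p$-thin for each $p\in A$. For almost all $p$-pairs with $r\in h$, $m_h$ excludes $\lambda_N$ from $\dot T$, and hence from $\dot S$. If instead $r\in N\setminus h$, then $m_h$ conflicts with $r$ by Lemma 2.2(a), and hence with every condition occurring in $\dot S$.

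Let $i=(\dot S,0)$. Then $s_i\subseteq D_A$. Since $A$ is downward closed, induction on $p\in A$ using (2.2) gives $i\in D_p$. Thus $i\in D_A$, and $r$ forces that the club $C_i$ is disjoint from $\dot T\cap I$. ∎

The next lemma is the reason for the $\kappa$ copies of each coordinate.

**Lemma 2.6.** *Let $\dot T$ be a name over $Q$ and let $u\in Q(D_{<q})$. If $\dot T$ is $q$-thin below $u$, then it is $q$-thin below $u{\restriction}D_P$.*

*Proof.* Given a permutation $\rho$ of $\kappa$, define $\sigma=\sigma_\rho$ on the sets $K_\beta$ by recursion:
$$\sigma(i)=i\ \text{ for }i\in D_P,\qquad \sigma(\dot S,\xi)=(\sigma\dot S,\rho(\xi))\ \text{ for }(\dot S,\xi)\notin D_P .$$
Here $\sigma t=t\circ\sigma^{-1}$ and $\sigma\dot S=\{(\alpha,\sigma t):(\alpha,t)\in\dot S\}$.

Inductively, $\sigma$ is a permutation of $K_\beta$ satisfying $\dot S_{\sigma(i)}=\sigma\dot S_i$. Indeed, if this holds for $K_\beta$, then $\sigma$ acts as an automorphism of $Q(K_\beta)$ and permutes the names $\dot S\subseteq I\times Q(K_\beta)$. It fixes those with $(\dot S,0)\in D_P$, since $D_P$ is hereditary, so it permutes the others. As membership of $(\dot S,\xi)$ in $D_P$ does not depend on $\xi$, $\sigma$ permutes $K_{\beta+1}$.

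**Claim.** *For every $p\in P$ we have $\sigma[D_p]=D_p$. If $(N,h)$ is a $p$-pair and $\sigma\in N$, then $(N,\sigma[h])$ and $(N,\sigma^{-1}[h])$ are $p$-pairs.*

We use induction on $p$. By the induction hypothesis, $\sigma$ acts as an automorphism of $Q(D_{<p})$. If $\sigma\in N$, then $\sigma[h]$ is $N$-generic and $m_{\sigma[h]}=\sigma m_h$. Clause (i) is preserved because $\sigma(p)=p$. Clause (ii) is preserved because $(\sigma\dot U)[\sigma[h]]=\dot U[h]$ for every name $\dot U$. The same applies to $\sigma^{-1}$. It follows that a name $\dot S$ is $p$-thin iff $\sigma\dot S$ is. Hence $\sigma[D_p]=D_p$, and the Claim is proved.

The conditions $\sigma_\rho u$ are predense below $u{\restriction}D_P$ in $Q(D_{<q})$. To see this, let $v\le u{\restriction}D_P$. Choose $\rho$ sending the fewer than $\kappa$ indices $\xi$ that occur in $\operatorname{dom}u$ to indices that do not occur in $\operatorname{dom}v$. The domains of $\sigma_\rho u$ and $v$ then meet only inside $D_P$, where $v$ extends $\sigma_\rho u$. So these conditions do not conflict.

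Let $x$ witness that $\dot T$ is $q$-thin below $u$. Consider a $q$-pair $(N,h)$ with $u{\restriction}D_P\in h$ such that $N$ contains $x$, $u$, $D_P$ and the map $\rho\mapsto\sigma_\rho$. By genericity and elementarity, $\sigma_\rho u\in h$ for some $\rho\in N$. Then $(N,\sigma_\rho^{-1}[h])$ is a $q$-pair whose filter contains $u$. So $\sigma_\rho^{-1}m_h$ excludes $\lambda_N$ from $\dot T$. This precondition agrees with $m_h$ on $D_P$, so $m_h$ also excludes $\lambda_N$ from $\dot T$. ∎

### Stationary sets in the extension

Let $H$ be $Q$-generic. For $q\in P$ put
$$X_q=\{\lambda\in I:C_q\cap\lambda=d_\lambda\},$$
and let $\dot X_q$ be a name over $Q$ for this set.

**Lemma 2.7.** *For $r\in Q$ and a name $\dot T$ over $Q$, we have $r\Vdash_{D_P}$ "$\dot T\cap\dot X_q$ is nonstationary" iff $\dot T$ is $q$-thin below $r$.*

*Proof.* For almost all $q$-pairs, $m_h{\restriction}D_P$ forces $\lambda_N\in\dot X_q$, by clause (i). If $p\in P\cap N$ and $p\ne q$, then $m_h(p)\ne m_h(q)$ by genericity, so the same condition forces $\lambda_N\notin\dot X_p$.

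Thus, for every $q$, the name $\kappa\setminus\dot X_q$ is $q$-thin, and $\dot X_p$ is $q$-thin for each $p\neq q$. It follows that $\dot T$ is $q$-thin below $r$ iff $\dot T\cap\dot X_q$ is $p$-thin below $r$ for all $p\in P$. Now apply Lemma 2.5 with $A=P$. ∎

**Lemma 2.8.** *In $V[H]$, $\langle X_q:q\in P\rangle$ is a maximal antichain of stationary subsets of $\operatorname{Reg}(\kappa)$.*

*Proof.* A name for $\kappa$ is not $q$-thin below any condition, so $X_q$ is stationary by Lemma 2.7. If $p\ne q$, then $C_p\ne C_q$ by genericity, so $X_p\cap X_q$ is bounded. Finally, suppose $r$ forces that $\dot T\cap\dot X_q$ is nonstationary for all $q$. By Lemmas 2.7 and 2.5, $r$ forces that $\dot T\cap I$ is nonstationary. ∎

**Lemma 2.9.** *(R1) and (R2) hold in $V[H]$.*

*Proof.* Let $q\in P$, let $\dot T$ be a name over $Q$, and let $\dot U$ be a name over $Q$ for $\operatorname{Tr}(\dot T)$.

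For (R1), suppose $r\in Q$ forces that $\dot T\setminus I$ is stationary, or forces that $\dot T\cap\dot X_p$ is stationary for some fixed $p<_Pq$. We claim that
$$r\Vdash_{D_{<q}}\text{“}\dot T\text{ is stationary”}.$$
In the first case this is Lemma 2.1(e). In the second case, suppose some $u\le r$ in $Q(D_{<q})$ forces that $\dot T$ is nonstationary. By Lemma 2.5 applied to the set of predecessors of $q$, $\dot T$ is $p$-thin below $u$. By Lemma 2.6 it is $p$-thin below $u{\restriction}D_P$. By Lemma 2.7, $u{\restriction}D_P$ forces in $Q$ that $\dot T\cap\dot X_p$ is nonstationary. This contradicts $u{\restriction}D_P\le r$, and the claim follows.

By clause (ii), $\dot T[h]\cap\lambda_N$ is stationary in $\lambda_N$ for almost all $q$-pairs with $r\in h$. The forcing $Q$ adds no subsets of $\lambda_N$, so by Lemma 2.2(b), $m_h{\restriction}D_P$ forces $\lambda_N\in\dot U$. Hence $\kappa\setminus\dot U$ is $q$-thin below $r$. By Lemma 2.7, $r$ forces that $\dot X_q\setminus\dot U$ is nonstationary.

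For (R2), suppose $r\in Q$ forces that $\dot T\setminus I$ and all the sets $\dot T\cap\dot X_p$ with $p<_Pq$ are nonstationary. By Lemmas 2.7 and 2.5, $r\Vdash_{D_{<q}}$ "$\dot T$ is nonstationary". By Lemma 2.2(c), $\dot T[h]\cap\lambda_N$ is nonstationary in $\lambda_N$ for almost all $q$-pairs with $r\in h$. By Lemma 2.2(b) and (2.3), $\dot U$ is $q$-thin below $r$. By Lemma 2.7, $r$ forces that $\dot X_q\cap\dot U$ is nonstationary. ∎

*Proof of Theorem 1.* By Lemmas 2.1, 2.8 and 2.9, $Q$ has the stated closure and chain condition and strongly realizes $P$. There are at most $\theta^\kappa=\theta$ names, so $2^\kappa\le\theta$ in $V[H]$. The sets $X_q$ are distinct, so $2^\kappa=(2^\kappa)^\kappa\ge\theta$ there.

If only a weak guessing sequence is available, omit clause (ii) from the definition of a $q$-pair. Lemma 2.3 then does not need (G3). The only conclusion drawn from (ii) was (R1), so Lemma 2.8 and (R2) still hold. For discrete $P$, these imply that $P$ is realized. ∎

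## 3. Guessing sequences

The *lottery sum* of a family of forcings is their disjoint union with a new weakest condition. A generic filter picks one summand and is generic for it.

Call an Easton support iteration $\langle\mathbb E_\alpha,\dot{\mathbb L}_\alpha\rangle$ *suitable* if it is nontrivial only at inaccessible stages $\lambda$, and the following hold in $V[G_\lambda]$ at each such stage.

1. $\mathbb L_\lambda$ is a lottery sum of at most $2^\lambda$ forcings, each essentially $<\lambda$-closed, $\lambda^+$-c.c. and of size at most $2^\lambda$.
2. If $\lambda$ is not weakly compact in $V$, then $\mathbb L_\lambda$ has one summand $R$ for each pair $(R,\dot a)$, where $R$ is an essentially $<\lambda$-closed forcing on a subset of $\lambda$ and $\dot a\subseteq\lambda\times R$.

In case 2, let $h_\lambda$ be the generic filter on the chosen summand $(R,\dot a)$, and put $d_\lambda=\dot a[h_\lambda]$. For $\lambda$ weakly compact in $V$, put $d_\lambda=\emptyset$.

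We use the standard facts about such iterations (see [C10]). For inaccessible $\lambda$ we may arrange that $\mathbb E_\lambda\subseteq V_\lambda$ and that $\mathbb E_\alpha\in V_\lambda$ for $\alpha<\lambda$. If $\lambda$ is Mahlo, then $\mathbb E_\lambda$ is $\lambda$-c.c. The stages after $\gamma$ add no $\gamma$-sequences of ordinals. In particular, inaccessible cardinals are preserved.

Assume GCH, and let $\nu$ be regular. If $\nu$ is inaccessible, then $\mathbb E_{\nu+1}$ has a dense subset of size at most $\nu^+$, and it is $\nu^+$-c.c. below any condition that picks a summand at $\nu$. Otherwise $\mathbb E_{\nu+1}$ has a dense subset of size at most $\nu$. The usual factoring argument therefore shows that suitable iterations preserve cofinalities and GCH.

**Proposition 3.1.** *Let $\kappa$ be Mahlo, let $\mathbb E_\kappa$ be suitable, and let $G$ be $\mathbb E_\kappa$-generic. Then $\langle d_\lambda:\lambda\in I\rangle$ is a weak guessing sequence in $V[G]$. If $\kappa$ is weakly compact in $V$, it is a guessing sequence.*

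*Proof.* Let $w\in\mathbb E_\kappa$ force that $R$, $r$, $\dot a$ and $\langle O_\xi,\dot T_\xi:\xi<\kappa\rangle$ are as in the definition of a guessing sequence, and that $C$ is a club in $\kappa$. We use the same letters for $\mathbb E_\kappa$-names and their values. We shall extend $w$ to force that some $\lambda\in C\cap I$ is as required.

In $V$, take a continuous chain $\langle M_\alpha:\alpha<\kappa\rangle$ of elementary submodels of a large $H_\chi$, each of size $<\kappa$. Require that they contain the iteration, $w$ and these names, and that $V_\alpha\subseteq M_{\alpha+1}$. There is a club $Z$ such that $M_\lambda\cap V_\kappa=V_\lambda$ for all $\lambda\in Z$.

Let $\lambda\in Z$ be inaccessible and not weakly compact. The least inaccessible limit point of $Z$ is an example. Let $\pi:M_\lambda\to\bar M$ be the transitive collapse. Then $\pi(Y)=Y\cap V_\lambda$ for every $Y\in M_\lambda$ with $Y\subseteq V_\kappa$. In particular $\pi(\mathbb E_\kappa)=\mathbb E_\lambda$, and $w\in\mathbb E_\lambda$.

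For every generic $G\ni w$, the map $\pi^{-1}$ lifts to an elementary embedding of $\bar M[G_\lambda]$ into $H_\chi[G]$. This embedding has critical point $\lambda$ and sends $\lambda$ to $\kappa$. Thus the collapsed names, evaluated by $G_\lambda$, give
$$R\cap\lambda,\quad r,\quad\dot a\cap(\lambda\times\lambda),\quad\langle O_\xi\cap\lambda,\ \dot T_\xi\cap(\lambda\times\lambda):\xi<\lambda\rangle,\quad C\cap\lambda .$$
In $\bar M[G_\lambda]$ these objects satisfy our assumptions with $\lambda$ in place of $\kappa$. Hence $\lambda\in C$, $r\in R\cap\lambda$, and each $O_\xi\cap\lambda$ is dense in $R\cap\lambda$.

In $V[G_\lambda]$, every sequence of fewer than $\lambda$ ordinals below $\lambda$ has a name in $V_\lambda$, and so lies in $\bar M[G_\lambda]$. Therefore $R\cap\lambda$ is essentially $<\lambda$-closed in $V[G_\lambda]$. Extend $w$ at stage $\lambda$ so that it picks the summand $(R\cap\lambda,\dot a\cap(\lambda\times\lambda))$ and the condition $r$ in it. The extension forces (G1) and (G2) for $h=h_\lambda$. This proves the first assertion.

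Now let $\kappa$ be weakly compact. We obtain (G3) by choosing $\lambda$ more carefully. Let $\mathbb S$ be the set of pairs $(w',\beta)$ such that $w'\le w$ and $w'\Vdash\check\beta\in R$. Order it as in $\mathbb E_\kappa*R$, in which it is dense below $w$. Put
$$B_\xi=\{(\alpha,(w',\beta)):(w',\beta)\in\mathbb S,\ w'\Vdash(\check\alpha,\check\beta)\in\dot T_\xi\},\qquad B=\{(\xi,b):b\in B_\xi\}.$$
Then $B_\xi$ is a name over $\mathbb S$ for the value of $\dot T_\xi$. So the following statement is true:
$$\text{for every }\xi,\ \mathbb S\text{ forces that }B_\xi\text{ is stationary}.\tag{3.1}$$
It says that for every $Y\subseteq\kappa\times\mathbb S$ and every $\xi$, each condition forcing $Y$ to be closed and unbounded forces $Y$ to meet $B_\xi$. These forcing statements are first order in $Y$, $\mathbb S$ and $B$. Hence (3.1) is $\Pi^1_1$ over $(V_\kappa,\in,\mathbb S,\le_{\mathbb S},B)$.

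Since $\kappa$ is $\Pi^1_1$-indescribable, (3.1) reflects to an inaccessible limit point of $Z$. Let $\lambda$ be the least one. It is not weakly compact, for otherwise the statement would reflect to a smaller such point. So the first part of the proof applies to $\lambda$.

By elementarity, $\mathbb S\cap V_\lambda=\pi(\mathbb S)$ is dense in $\mathbb E_\lambda*(R\cap\lambda)$ below $w$. For $\xi<\lambda$, the set $B_\xi\cap V_\lambda$ is a name for $\dot T_\xi[h_\lambda]\cap\lambda$. By (3.1) at $\lambda$, these sets are stationary in $V[G_\lambda][h_\lambda]=V[G_{\lambda+1}]$. Later stages add no subsets of $\lambda$, so (G3) holds in $V[G]$. ∎

*Proof of Theorem 2 and the Corollary.* Use the suitable iteration $\mathbb E_\kappa$ that is trivial at weakly compact stages. Proposition 3.1 and the remarks before it give Theorem 2.

Since $|\mathbb E_\kappa|=\kappa$, the value of $(|P|+2)^\kappa$ is the same in $V$ and $V[G]$. Apply Theorem 1 in $V[G]$. The forcing $Q$ preserves cofinalities and adds no bounded subsets of $\kappa$. If GCH holds and $|P|\le\kappa^+$, then $Q$ is $\kappa^+$-c.c. of size at most $\kappa^+$, so it preserves GCH. ∎

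## 4. Consistency strength

The lower bound is a standard argument, whose idea goes back to Magidor [M82]. It rests on two known facts about Todorčević's principle $\square(\kappa)$ for regular $\kappa\ge\omega_2$.

- If $\kappa$ is not weakly compact in $L$, then $\square(\kappa)$ holds [T87].
- If $\square(\kappa)$ holds, every stationary subset of $\kappa$ splits into two stationary sets with no common reflection point. This is folklore; see [HL17, Theorem 2.1].

**Lemma 4.1.** *Let $\kappa\ge\omega_2$ be regular and let $X,Y\subseteq\kappa$ be stationary. If $S<Y$ for every stationary $S\subseteq X$, then $\kappa$ is weakly compact in $L$.*

*Proof.* Any two stationary subsets of $X$ both reflect at all but nonstationarily many points of $Y$. So $\square(\kappa)$ fails. ∎

*Proof of Theorem 3.* If a nonempty poset is realized at $\kappa$, then $\operatorname{Reg}(\kappa)$ is stationary. So $\kappa\ge\omega_2$, and $\kappa$ is Mahlo in $L$. If $p<_Pq$, Lemma 4.1 applies to $X_p$ and $X_q$. This proves the first assertion and the necessity in the second. Sufficiency follows from Theorems 1 and 2. ∎

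**Proposition 4.2.** *Assume $V=L$ and let $\eta\ge1$ be any ordinal. There is a generic extension in which Full Reflection holds at $\kappa$ and $o(\kappa)=\eta$ if and only if $\kappa$ is weakly compact.*

*Proof.* For necessity, apply Lemma 4.1 in the extension to $\operatorname{Sing}(\kappa)$ and $\operatorname{Reg}(\kappa)$.

For sufficiency, strongly realize $\eta$ at $\kappa$. For stationary $S\subseteq\operatorname{Reg}(\kappa)$, let $\mu(S)$ be the least $p<\eta$ such that $S\cap X_p$ is stationary. By (R1), (R2) and maximality of the antichain, $S<T$ iff $\mu(S)<\mu(T)$. Hence $o(S)=\mu(S)$ and $o(\kappa)=\eta$. By (R1) and maximality, every stationary subset of $\operatorname{Sing}(\kappa)$ lies below $\operatorname{Reg}(\kappa)$. So Full Reflection holds at $\kappa$. ∎

*Proof of Theorem 4.* Define a suitable iteration through all the ordinals. Let $\lambda$ be weakly compact in $V$. By Proposition 3.1, the sets $d_\mu$ for inaccessible $\mu<\lambda$ form a guessing sequence in $V[G_\lambda]$. Let $\mathbb L_\lambda$ be the lottery sum of the forcings $Q$ of Section 2, taken over all well-founded posets of $V[G_\lambda]$ whose underlying set is an ordinal below $\lambda$. Each $Q$ is definable from the poset and the guessing sequence, and has size at most $2^\lambda$. So the iteration is suitable. Its tails are increasingly closed, and it preserves ZFC, cofinalities and GCH.

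A well-founded poset of $V[G]$ is isomorphic to one on an ordinal, and this copy lies in some $V[G_\alpha]$. By genericity, it is picked at unboundedly many weakly compact stages $\lambda$. At each of them it is strongly realized in $V[G_{\lambda+1}]$. This remains true in $V[G]$, since later stages add no subsets of $\lambda$.

Conversely, suppose every well-founded poset is realized at some cardinal. Given an infinite cardinal $\mu$, let the ordinal $(2^\mu)^+$ be realized at $\kappa$. Then $2^\kappa>2^\mu$, so $\kappa>\mu$. By Theorem 3, $\kappa$ is weakly compact in $L$. ∎
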